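\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\MCP}{{\rm MCP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\dashint}{\mathop{\,\rlap{--}\!\!\int}\nolimits}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

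\title[Poincar\'e inequality on branching MCP spaces]{A blow-up approach to the Poincar\'e inequality on branching spaces with the measure contraction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rajala conjectured that the measure contraction property $\MCP(K,N)$ implies a $1$-Poincar\'e inequality, however the geodesics branch. We prove this for all spaces in which a fixed proportion of each ball admits a uniformly biLipschitz embedding in a superreflexive Banach space or in a Carnot group. This includes all $\MCP(K,N)$ subsets of finite dimensional normed spaces. The main step holds with no embedding assumption: if the inequality fails, then some weak tangent carries two $\MCP$ measures whose overlap decays as a power of the scale. The conjecture in full generality remains open, but we obtain a dichotomy. Either it is true in every dimension, with uniform constants, or the best Poincar\'e exponent of $\MCP(0,N)$ spaces grows linearly in $N$.
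\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric measure space $(\X,\sfd,\mm)$ satisfies a $p$-Poincar\'e inequality on the ball $B_r(x)$, with constants $C$ and $\lambda$, if
\begin{equation}\label{eq:PI}
\dashint_{B_r(x)}\Big|u-\dashint_{B_r(x)}u\,\d\mm\Big|\,\d\mm\le Cr\Big(\dashint_{B_{\lambda r}(x)}(\lip u)^p\,\d\mm\Big)^{1/p}
\end{equation}
for every Lipschitz function $u$. The case $p=1$ is the strongest, and it is the one that measures boundaries of sets. Caputo and Cavallucci showed that in doubling spaces it amounts to a lower bound on the weighted Minkowski content of separating sets, and also to an upper bound on the width of obstacles \cite{CC1,CC2}.

A basic class for which these conditions are undecided is that of $\MCP(K,N)$ spaces in the sense of Ohta \cite{Oh}. This weak lower Ricci bound asks that the measure can be contracted towards any point along geodesics, with controlled compression. The following is stated as an open question in \cite[Section 1.3]{EB}, where the conjecture of a positive answer is attributed to Rajala.
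\begin{quote}
\emph{Does every $\MCP(K,N)$ space satisfy a local $1$-Poincar\'e inequality?}
\end{quote}
The answer is yes when the geodesics can be chosen symmetrically in their endpoints, as happens in non-branching spaces \cite{vR,St}. It is also yes under the stronger curvature-dimension condition \cite{Ra}, and for $\MCP(0,N)$ spaces that are Ahlfors regular of the same dimension $N$, as observed in \cite{CC1}. For general $\MCP(K,N)$ spaces, Eriksson-Bique \cite{EB} proved \eqref{eq:PI} for $p>N+1$. The difficulty is that the geodesic used to contract $y$ towards $x$ may be unrelated to the one used to contract $x$ towards $y$.

Our first result gives the exponent $p=1$ under an assumption that says nothing about geodesics.

\begin{definition}\label{def:BP}
Let $\G$ be a metric space, $\theta\in(0,1]$, $L\ge1$ and $R\in(0,\infty]$. We say that $(\X,\sfd,\mm)$ has \emph{$(\theta,L)$-big pieces in $\G$ up to scale $R$} if every ball $B$ of radius less than $R$ contains a Borel set of measure at least $\theta\,\mm(B)$ that admits an $L$-biLipschitz embedding in $\G$.
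\end{definition}

For $\G=\R^d$ this is a weak form of uniform rectifiability, in which no dimension is prescribed and no Ahlfors regularity is required. Throughout the paper $N\in(1,\infty)$. We put $R_{K,N}:=\infty$ if $K\ge0$ and $R_{K,N}:=(|K|(N-1))^{-1/2}$ if $K<0$.

\begin{theorem}\label{thm:main}
Let $\G$ be a superreflexive Banach space or a Carnot group. Let $(\X,\sfd,\mm)$ be an $\MCP(K,N)$ space with $(\theta,L)$-big pieces in $\G$ up to a scale $R\le R_{K,N}$. Then the $1$-Poincar\'e inequality holds on every ball $B_r(x)$ with $\lambda r\le R$, where the constants $C$ and $\lambda$ depend only on $N,\theta,L$ and $\G$.
\end{theorem}

The big pieces assumption is biLipschitz invariant, so it allows arbitrary norms on the tangent spaces, including those with flat faces. The dimension of $\X$ may vary from point to point and may be much smaller than $N$. The simplest case is the following.

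\begin{corollary}\label{cor:normed}
Let $\X$ be a closed subset of a $d$-dimensional normed space, with the induced distance, and suppose that $(\X,\sfd,\mm)$ satisfies $\MCP(K,N)$. Then the $1$-Poincar\'e inequality holds on all balls with $\lambda r\le R_{K,N}$, where $C$ and $\lambda$ depend only on $N$ and $d$.
\end{corollary}

This is the setting of the branching examples of Ketterer and Rajala \cite{KR}, for which the splitting theorem and the maximal diameter theorem fail. Theorem \ref{thm:main} also yields the lower bound on separating sets of \cite{CC1,CC2}, see Corollary \ref{cor:BMC}.

The proof rests on a description of what a counterexample would look like. It involves the following quantity.

\begin{definition}\label{def:overlap}
Let $\mu,\nu$ be Radon measures on a proper pointed metric space $(\Y,\sfd,y)$, and let $k\in\mathbb N$. Their \emph{overlap at scale $2^{-k}$} is
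\[
\cO_k(\mu,\nu):=\sup\sum_i\min\big\{\mu(B_{2^{-k}}(z_i)),\,\nu(B_{2^{-k}}(z_i))\big\},
\]
where the supremum is over finite sets $\{z_i\}\subseteq B_1(y)$ with mutual distances larger than $2^{1-k}$.
\end{definition}

A weak tangent of $\X$ is a limit of rescalings of $\X$ with varying base points, see Section \ref{sec:limits}.

\begin{theorem}\label{thm:obstruction}
Let $(\X,\sfd,\mm)$ be an $\MCP(0,N)$ space that does not satisfy a $1$-Poincar\'e inequality with uniform constants on all balls, and let $s\in(0,1)$. Then some weak tangent $(\Y,\sfd_\Y,\mm_\Y,y)$ carries two measures $\mu$ and $\nu$ such that:
\begin{itemize}
\item[(i)] both $(\Y,\sfd_\Y,\mu)$ and $(\Y,\sfd_\Y,\nu)$ are $\MCP(0,N)$ spaces;
\item[(ii)] $\mm_\Y\le\mu+\nu$;
\item[(iii)] $\sup_k2^{sk}\cO_k(\mu,\nu)<\infty$.
\end{itemize}
\end{theorem}

This links Rajala's conjecture to the question of how far the distance determines an $\MCP$ measure. That question was studied, under non-branching type assumptions, by Cavalletti and Mondino \cite{CM} and by Kell \cite{Ke}.

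Conversely, any pair satisfying (i) and (iii), for any $s>0$, produces counterexamples in higher dimension. This gives the next statement, which has no embedding assumption.

\begin{theorem}\label{thm:dichotomy}
Exactly one of the following holds.
\begin{itemize}
\item[(i)] For every $N$ there are $C,\lambda$ such that every $\MCP(K,N)$ space satisfies the $1$-Poincar\'e inequality on all balls with $\lambda r\le R_{K,N}$.
\item[(ii)] There is $c>0$ such that, whenever $1\le p<cN$, some $\MCP(0,N)$ space satisfies no local $p$-Poincar\'e inequality, whatever the constants.
\end{itemize}
\end{theorem}

So the full conjecture would follow from replacing $N+1$ in the theorem of \cite{EB} by any function that is $o(N)$, even with no control of the constants. We do not decide which alternative holds. Remark \ref{rem:open} describes what is missing.

\subsection{The overlap and the proof of Theorem \ref{thm:main}}
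Here is an informal account. Suppose that $E$ has very small perimeter in a large ball. Then almost no contracting geodesic crosses the boundary of $E$, so $\mm|_E$ and $\mm|_{E^c}$ each satisfy the measure contraction property up to a small error. In the limit we get two $\MCP$ measures on one metric space.

As a toy example, let the limit be the plane with the $\ell^\infty$ norm. Most geodesics branch there, but those in the two diagonal directions do not. Contracting towards a distant half-plane along a diagonal shows that both measures are invariant under diagonal translations. Hence both are multiples of the Lebesgue measure.

This is not yet a contradiction. It says that $E$ and its complement are finely mixed, so the oscillation of $\chi_E$ at a small scale $\delta$ is comparable to its oscillation at scale $1$. The difference quotients of $\chi_E$ therefore grow like $\delta^{-1}$. This cannot go on through all scales for the level sets of a Lipschitz function, and an absorption argument gives the Poincar\'e inequality. There is a whole power of $\delta$ to spare. For this reason the two measures need not be proportional on the limit space. It is enough that they become proportional after blowing up, at a set of points of positive measure.

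Proving a Poincar\'e inequality by excluding a decomposition of a limit object goes back to Bombieri and Giusti \cite{BG}. Absorbing a large scale into smaller ones is in the spirit of \cite{KZ}, and reading decay exponents from tangent measures is familiar in fractal geometry, see \cite{HS}. To describe the blow-ups we use \cite{EB} to enter Cheeger's theory, as Li does in his work on the rectifiability of non-collapsed $\MCP$ spaces \cite{Li}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and states the results we quote. Section \ref{sec:small} treats sets of small perimeter and proves Theorem \ref{thm:obstruction}. Section \ref{sec:tangent} proves uniqueness of the measure on tangent cones and bounds the overlap from below. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}, and Theorem \ref{thm:dichotomy} in Section \ref{sec:products}.

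\section{Preliminaries}\label{sec:prelim}

Metric measure spaces are complete and separable, and their measures have full support and are finite on bounded sets. Balls $B_r(x)$ are open. We write $\lip u(x):=\limsup_{z\to x}|u(z)-u(x)|/\sfd(z,x)$. The space of constant speed geodesics $\gamma\colon[0,1]\to\X$, with the uniform distance, is $\Geo(\X)$. The length of $\gamma$ is $\ell(\gamma)$, and $e_t(\gamma):=\gamma_t$.

\subsection{The measure contraction property}
Let $s_K$ solve $s_K''+Ks_K=0$ with $s_K(0)=0$ and $s_K'(0)=1$, and put
\[
\beta_t(r):=t\left(\frac{s_K(tr/\sqrt{N-1})}{s_K(r/\sqrt{N-1})}\right)^{N-1}.
\]
The condition $\MCP(K,N)$ of \cite{Oh} reads as follows. Let $x\in\X$ and let $A$ be a Borel set with $0<\mm(A)<\infty$, contained in $B_{\pi\sqrt{(N-1)/K}}(x)$ if $K>0$. Then there is a measure $\Pi$ on geodesics starting at $x$ with $(e_1)_\#\Pi=\mm|_A$ and $(e_t)_\#(\beta_t(\ell)\,\Pi)\le\mm$ for all $t\in[0,1]$. Such spaces are proper and geodesic, and $\MCP(K,N)$ with $K>0$ implies $\MCP(0,N)$ \cite{Oh}.

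We will consider several measures on the same metric space, so the following terminology is convenient.

\begin{definition}\label{def:contraction}
A nonzero Radon measure $\mu$ on a proper geodesic space $\X$ is an \emph{$N$-contraction measure up to scale $R\in(0,\infty]$} if for every $x\in\X$ there is a measure $\Pi$ on geodesics starting at $x$ such that
\[
(e_1)_\#\Pi=\mu|_{B_R(x)},\qquad (e_t)_\#\Pi\le t^{-N}\mu\quad\text{for all }t\in(0,1].
\]
We call $\Pi$ a \emph{plan at $x$}. If no scale is mentioned, then $R=\infty$.
\end{definition}

Taking $t=r/\rho$ gives the Bishop--Gromov inequality
\begin{equation}\label{eq:BG}
\mu(B_\rho(x))\le(\rho/r)^N\mu(B_r(x))\qquad\text{for finite }0<r\le\rho\le R.
\end{equation}
In particular, an $N$-contraction measure is doubling, has full support and vanishes on spheres of positive radius.

\begin{lemma}\label{lem:MCP}
A measure $\mu$ on a proper geodesic space is an $N$-contraction measure if and only if $(\X,\sfd,\mu)$ is an $\MCP(0,N)$ space. The measure of an $\MCP(K,N)$ space is an $(N+1)$-contraction measure up to any scale $R\le R_{K,N}$.
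\end{lemma}
\begin{proof}
Restricting a plan to $e_1^{-1}(A)$ gives $\MCP(0,N)$. Conversely, apply $\MCP(0,N)$ to those annuli $\{i\le\sfd(x,\cdot)<i+1\}$ that have positive measure, and add the resulting measures on geodesics. Their marginals at time $t>0$ are concentrated on disjoint annuli, so the sum is a plan. For the second claim only $K<0$ needs a comment. The inequality $a\coth a\le1+a$ gives $\sinh(ta)\ge t^{1+a}\sinh a$, hence $\beta_t(r)\ge t^{N+1}$ for $r\le R_{K,N}$.
\end{proof}

One can also contract towards a set. The argument by finite approximation is standard, compare \cite{CH}.

\begin{lemma}\label{lem:set}
Let $\mu$ be an $N$-contraction measure, $A$ a compact set, $S\neq\emptyset$ a closed set and $t\in(0,1)$. Then the compact set
\[
A_t:=\{\gamma_t:\ \gamma\in\Geo(\X),\ \gamma_0\in S,\ \gamma_1\in A,\ \ell(\gamma)=\sfd(\gamma_1,S)\}
\]
satisfies $\mu(A_t)\ge t^N\mu(A)$.
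\end{lemma}
\begin{proof}
Suppose first that $S=\{x_1,\dots,x_n\}$. Let $V_i$ be the set of points for which $x_i$ is the nearest point of $S$ with least index. If $\gamma$ is a geodesic from $x_i$ to $z\in V_i$, then
\[
\sfd(\gamma_t,x_j)\ge\sfd(z,x_j)-\sfd(z,\gamma_t)\ge\sfd(z,x_i)-\sfd(z,\gamma_t)=\sfd(\gamma_t,x_i),
\]
with strict inequality for $j<i$. Thus $\gamma_t\in V_i$, and a plan at $x_i$ gives $\mu(A_t\cap V_i)\ge t^N\mu(A\cap V_i)$. It remains to sum over $i$.

In general we may intersect $S$ with a large closed ball and assume it compact. Take finite $1/n$-dense subsets of $S$. By the Arzel\`a--Ascoli theorem, the corresponding sets of intermediate points eventually lie in any given neighbourhood of $A_t$. The claim follows by outer regularity.
\end{proof}

\subsection{Perimeter and mean oscillation}
For a Borel set $E$ and an open set $U$, the perimeter $\Per(E,U)$ is the infimum of $\liminf_i\int_U\lip u_i\,\d\mm$ over locally Lipschitz functions $u_i\colon U\to[0,1]$ converging to $\chi_E$ in $L^1_{\rm loc}(U)$. It is monotone in $U$ and unchanged when $E$ is replaced by its complement. For Lipschitz $u$ we have the coarea inequality \cite{Mi}
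\begin{equation}\label{eq:coarea}
\int_\R\Per(\{u>t\},U)\,\d t\le\int_U\lip u\,\d\mm.
\end{equation}
We put
\[
\omega_u(x,r):=\dashint_{B_r(x)}\dashint_{B_r(x)}|u(z)-u(w)|\,\d\mm(z)\,\d\mm(w),\qquad\omega_E:=\omega_{\chi_E}.
\]
By Fubini's theorem $\omega_u=\int_\R\omega_{\{u>t\}}\,\d t$. For $B=B_r(x)$ we have
\begin{equation}\label{eq:min}
\tfrac12\,\mm(B)\,\omega_E(x,r)\le\min\{\mm(B\cap E),\mm(B\setminus E)\}\le\mm(B)\,\omega_E(x,r).
\end{equation}
Suppose that $\mm$ satisfies \eqref{eq:BG}. If $z\in B_r(x)$, then $B_r(x)\subseteq B_{2r}(z)\subseteq B_{3r}(x)$. Hence
\begin{equation}\label{eq:centre}
\mm(B_r(x))\,\omega_u(x,r)\le9^N\int_{B_r(x)}\omega_u(z,2r)\,\d\mm(z)\qquad\text{if }3r\le R.
\end{equation}
Similarly, $\mm(B_r(z))\le2^N\mm(B_r(x))$ when $\sfd(x,z)<r\le R/2$. So for Borel $g\ge0$,
\begin{equation}\label{eq:average}
\int_{B_\rho(x_0)}\dashint_{B_r(x)}g\,\d\mm\,\d\mm(x)\le2^N\int_{B_{\rho+r}(x_0)}g\,\d\mm\qquad\text{if }2r\le R.
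\end{equation}

\subsection{Weak tangents and tangent cones}\label{sec:limits}
An \emph{$N$-family} $\cF$ is a collection of quadruples $(\X,\sfd,\mm,R)$, where $(\X,\sfd,\mm)$ is a proper geodesic metric measure space and $\mm$ is an $N$-contraction measure up to scale $R$. A \emph{weak tangent} of $\cF$ is a pointed measured Gromov--Hausdorff limit of
\[
\Big(\X_j,\ \frac{\sfd_j}{r_j},\ \frac{\mm_j}{\mm_j(B_{r_j}(x_j))},\ x_j\Big),\qquad(\X_j,\sfd_j,\mm_j,R_j)\in\cF,\quad R_j/r_j\to\infty.
\]
We do not ask that $r_j\to0$. A single $\MCP(0,N)$ space is regarded as a family with $R=\infty$.

By \eqref{eq:BG} and Gromov's compactness theorem, every such sequence has a convergent subsequence, and the limit is proper and geodesic. We always realize the convergence by isometric embeddings in one proper metric space, where measures converge in duality with compactly supported continuous functions.

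A \emph{tangent cone} of a metric space $(\Y,\sfd)$ at $z$ is a pointed Gromov--Hausdorff limit of $(\Y,\sfd/r_j,z)$ with $r_j\to0$.

\subsection{Carnot groups and differentiability}
A Carnot group $G$, with first layer $V_1$, carries the left invariant Carnot--Carath\'eodory distance defined by some norm on $V_1$. Finite dimensional normed spaces are the abelian examples. Let $\pr\colon G\to V_1$ be the projection homomorphism. It is $1$-Lipschitz and commutes with dilations.

A Lipschitz curve in $G$ is determined by its starting point $g$ and its projection. If the projection has constant velocity $v$, the curve is $\tau\mapsto g\exp(\tau v)$. If the projection has velocity in a subspace $W\subseteq V_1$, the curve stays in $gH_W$. Here $H_W$ is the closed connected subgroup whose Lie algebra is generated by $W$.

A $1$-Lipschitz map $\varphi\colon\Z\to(\R^n,\|\cdot\|)$ is a \emph{metric submersion} if for all $z\in\Z$ and $v\in\R^n$ there is $z'\in\Z$ with $\varphi(z')=\varphi(z)+v$ and $\sfd(z,z')=\|v\|$.

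By \cite[Theorem 1.3]{EB}, an $\MCP(0,N)$ space satisfies a $p$-Poincar\'e inequality on all balls for $p>N+1$. The following results therefore apply to it.

\begin{theorem}\label{thm:diff}
Let $(\Y,\sfd,\mm)$ be a doubling metric measure space with more than one point, satisfying a $p$-Poincar\'e inequality for some $p<\infty$. Then $\Y$ is covered, up to a null set, by countably many Borel sets $U$, each with a Lipschitz map $\psi\colon\Y\to\R^n$, such that the following hold.
\begin{itemize}
\item[(i)] {\rm(\cite{Ch,CK})} If $f$ is a Lipschitz map from $\Y$ to a Banach space $V$ with the Radon--Nikod\'ym property, then for $\mm$-a.e.\ $z\in U$ there is a linear map $D\colon\R^n\to V$ with
\[
f(w)-f(z)=D(\psi(w)-\psi(z))+o(\sfd(w,z))\qquad\text{as }w\to z.
\]
\item[(ii)] {\rm(\cite{CKS})} For $\mm$-a.e.\ $z\in U$ there is a norm on $\R^n$ with this property: every sequence $r_j\to0$ has a subsequence along which the maps $(\psi-\psi(z))/r_j$, defined on $(\Y,\sfd/r_j,z)$, converge to a metric submersion from a tangent cone onto $(\R^n,\|\cdot\|)$.
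\end{itemize}
\end{theorem}

We also use that ultrapowers of superreflexive spaces are reflexive, and that reflexive spaces have the Radon--Nikod\'ym property. Finally, a Lipschitz map from a subset of a doubling metric space to a Banach space has a Lipschitz extension to the whole space \cite{LN}.

\section{Sets of small perimeter and the proof of Theorem \ref{thm:obstruction}}\label{sec:small}

We first show that the contraction property survives restriction to sets of asymptotically vanishing perimeter. No normalization of the measures $\mm_j$ is assumed in the next lemma, so it also applies to sets of very small relative measure.

\begin{lemma}\label{lem:stability}
Let proper geodesic spaces $(\X_j,\sfd_j,x_j)$ converge to $(\Y,\sfd,y)$. Let $\mm_j$ be an $N$-contraction measure on $\X_j$ up to scale $R_j\to\infty$. Let $E_j\subseteq\X_j$ be Borel sets with
\[
\sup_j\mm_j(E_j\cap B_1(x_j))<\infty,\qquad\Per(E_j,B_\rho(x_j))\to0\quad\text{for every }\rho>0.
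\]
Then a subsequence of $\mu_j:=\mm_j|_{E_j}$ converges to a measure $\mu$ on $\Y$, which is either zero or an $N$-contraction measure.
\end{lemma}
\begin{proof}
Let $z_j\in\X_j$, let $\Pi_j$ be a plan for $\mm_j$ at $z_j$, let $t\in(0,1]$ and let $\rho\le R_j$ be finite. If $u\colon B_\rho(z_j)\to[0,1]$ is locally Lipschitz, then
\[
\int_{\{\ell<\rho\}}|u(\gamma_1)-u(\gamma_t)|\,\d\Pi_j\le\rho\int_t^1\!\int_{\{\ell<\rho\}}\lip u(\gamma_\tau)\,\d\Pi_j\,\d\tau\le\rho\,t^{-N}\int_{B_\rho(z_j)}\lip u\,\d\mm_j.
\]
The marginals of $\Pi_j$ at times $t$ and $1$ have bounded densities. We can therefore let $u\to\chi_{E_j}$ and obtain
\[
\Pi_j(\{\ell<\rho,\ \gamma_1\in E_j,\ \gamma_t\notin E_j\})\le\rho\,t^{-N}\Per(E_j,B_\rho(z_j)).
\]
Let $\Pi_j'$ be the restriction of $\Pi_j$ to $\{\gamma_1\in E_j\}$. Splitting according to whether $\gamma_t\in E_j$, we find that every Borel function $f$ with $0\le f\le1$ satisfies
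\begin{equation}\label{eq:error}
\int_{\{\ell<\rho\}}f(\gamma_t)\,\d\Pi_j'\le t^{-N}\int f\,\d\mu_j+\rho\,t^{-N}\Per(E_j,B_\rho(z_j)).
\end{equation}
Choose $z_j=x_j$, $\rho\ge1$, $t=1/\rho$ and $f=\chi_{B_1(x_j)}$. Then \eqref{eq:error} gives $\mu_j(B_\rho(x_j))\le\rho^N\mu_j(B_1(x_j))+o(1)$. So, along a subsequence, $\mu_j$ converges to a Radon measure $\mu$ on $\Y$.

Now fix $z\in\Y$ and take $z_j\to z$. Let $\Gamma$ be the space of geodesics of the ambient space that start within distance $1$ of $z$. It is proper, and the measures $\Pi_j'$ are uniformly bounded on its bounded subsets. A further subsequence thus converges to a measure $\Pi$, concentrated on geodesics of $\Y$ starting at $z$.

For $t>0$ and $f$ continuous with compact support, $f\circ e_t$ has compact support in $\Gamma$. Since $(e_1)_\#\Pi_j'=\mu_j|_{B_{R_j}(z_j)}$, we get $(e_1)_\#\Pi=\mu$. Passing to the limit in \eqref{eq:error}, with $\rho$ large depending on $f$ and $t$, we get $(e_t)_\#\Pi\le t^{-N}\mu$. Hence $\Pi$ is a plan for $\mu$ at $z$.
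\end{proof}

With $E_j=\X_j$ this is the usual stability of the measure contraction property. In particular, the measure of a weak tangent of an $N$-family is an $N$-contraction measure.

\begin{definition}
Let $s>0$. A pointed metric measure space $(\Y,\sfd,\mm,y)$ is \emph{$s$-split} if it carries $N$-contraction measures $\mu,\nu$ with $\mm\le\mu+\nu$ and $\sup_k2^{sk}\cO_k(\mu,\nu)<\infty$.
\end{definition}

In the absence of split weak tangents, the oscillation of a set is accounted for either by its perimeter or by its oscillation at finitely many smaller scales.

\begin{proposition}\label{prop:onestep}
Let $\cF$ be an $N$-family with no $s$-split weak tangent, and let $\varepsilon>0$. There is an integer $J\ge5$ such that
\begin{equation}\label{eq:onestep}
\omega_E(x,r)\le\varepsilon\sum_{k=1}^J2^{sk}\dashint_{B_{2r}(x)}\omega_E(z,2^{-k}r)\,\d\mm(z)+Jr\,\frac{\Per(E,B_{Jr}(x))}{\mm(B_r(x))}
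\end{equation}
for all $(\X,\sfd,\mm,R)\in\cF$, all Borel sets $E\subseteq\X$ and all balls $B_r(x)$ with $Jr\le R$.
\end{proposition}
\begin{proof}
Suppose that for every $j\ge5$ the inequality with $J=j$ fails for a set $E_j$ and a ball centred at $x_j$ in a space $\X_j$. After rescaling, the ball has radius $1$ and measure $1$, and $R_j\ge j$. Passing to complements if needed, we may assume
\[
a_j:=\mm_j(E_j\cap B_1(x_j))\le\tfrac12.
\]
By \eqref{eq:min}, the left-hand side of \eqref{eq:onestep} is at most $2a_j$. Since $\mm_j(B_2(x_j))\le2^N$, the failure of \eqref{eq:onestep} gives $a_j>0$ and
\begin{align}
\Per(E_j,B_j(x_j))&\le2a_j/j,\label{eq:smallper}\\
\int_{B_2(x_j)}\omega_{E_j}(z,2^{-k})\,\d\mm_j(z)&\le2^{N+1}\varepsilon^{-1}2^{-sk}a_j\qquad\text{for }1\le k\le j.\label{eq:smallosc}
\end{align}
Pass to a subsequence converging to a weak tangent $(\Y,\sfd,\mm,y)$, and put
\[
\mu_j:=\mm_j|_{\X_j\setminus E_j},\qquad\nu_j:=a_j^{-1}\mm_j|_{E_j}.
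\]
By \eqref{eq:smallper}, Lemma \ref{lem:stability} applies to $(\mm_j,\X_j\setminus E_j)$ and to $(a_j^{-1}\mm_j,E_j)$. So we may assume $\mu_j\to\mu$ and $\nu_j\to\nu$. Both limits give mass at least $1/2$ to the closed unit ball, hence they are $N$-contraction measures. From $\mm_j\le\mu_j+\nu_j$ we get $\mm\le\mu+\nu$.

Fix $k\ge2$ and put $\delta=2^{-k}$. Let $\{z_i\}\subseteq B_1(y)$ be a finite set with mutual distances larger than $2\delta$, and choose $z_{i,j}\in\X_j$ converging to $z_i$. For large $j$ the balls $B_{i,j}:=B_\delta(z_{i,j})$ are disjoint and contained in $B_2(x_j)$. Using $a_j\le1$, then \eqref{eq:min} and \eqref{eq:centre}, and finally \eqref{eq:smallosc}, we get
\begin{align*}
\sum_i\min\{\mu_j(B_{i,j}),\nu_j(B_{i,j})\}
&\le a_j^{-1}\sum_i\min\{\mm_j(B_{i,j}\setminus E_j),\mm_j(B_{i,j}\cap E_j)\}\\
&\le9^Na_j^{-1}\int_{B_2(x_j)}\omega_{E_j}(z,2\delta)\,\d\mm_j(z)\\
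&\le9^N2^{N+1}\varepsilon^{-1}2^{-s(k-1)}.
\end{align*}
Measures of open balls are lower semicontinuous under the convergence, so the same bound holds for $\cO_k(\mu,\nu)$. Thus $\Y$ is $s$-split, a contradiction.
\end{proof}

The next statement contains Theorem \ref{thm:obstruction}, in view of Lemma \ref{lem:MCP}.

\begin{theorem}\label{thm:criterion}
Let $s\in(0,1)$ and let $\cF$ be an $N$-family with no $s$-split weak tangent. Then there are $C,\lambda$ such that every $(\X,\sfd,\mm,R)\in\cF$ satisfies the $1$-Poincar\'e inequality on all balls with $\lambda r\le R$.
\end{theorem}
\begin{proof}
Choose $\varepsilon$ so that $2^N\varepsilon\sum_{k\ge1}2^{-(1-s)k}=1/2$. Let $J$ be given by Proposition \ref{prop:onestep} and put $\lambda:=4J$.

Let $u$ be Lipschitz and set $q(x,r):=\omega_u(x,r)/r$. The function $q$ is bounded by twice the Lipschitz constant of $u$. Apply \eqref{eq:onestep} to the sets $\{u>t\}$, integrate in $t$ and divide by $r$. By \eqref{eq:coarea} and \eqref{eq:BG}, for $Jr\le R$ we obtain
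\begin{equation}\label{eq:recursion}
q(x,r)\le\varepsilon\sum_{k=1}^J2^{-(1-s)k}\dashint_{B_{2r}(x)}q(z,2^{-k}r)\,\d\mm(z)+J^{N+1}\dashint_{B_{Jr}(x)}\lip u\,\d\mm.
\end{equation}

Fix a ball $B=B_\rho(x_0)$ with $\lambda\rho\le R$. For $0<r\le2\rho$ define
\[
\Psi(r):=\int_{B_{10\rho-4r}(x_0)}q(x,r)\,\d\mm(x),\qquad M:=\sup_{0<r\le2\rho}\Psi(r)<\infty.
\]
For these $r$ and for $k\ge1$ we have
\[
2Jr\le R,\qquad(10\rho-4r)+2r\le10\rho-4\cdot2^{-k}r,\qquad10\rho+Jr\le\lambda\rho.
\]
We may therefore integrate \eqref{eq:recursion} over $B_{10\rho-4r}(x_0)$ and use \eqref{eq:average}. This gives
\[
\Psi(r)\le2^N\varepsilon\sum_{k=1}^J2^{-(1-s)k}\Psi(2^{-k}r)+2^NJ^{N+1}\int_{B_{\lambda\rho}(x_0)}\lip u\,\d\mm.
\]
The first term on the right is at most $M/2$. Since $M$ is finite, it follows that
\[
M\le(2J)^{N+1}\int_{B_{\lambda\rho}(x_0)}\lip u\,\d\mm.
\]
On the other hand, \eqref{eq:centre} gives
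\[
\int_B\Big|u-\dashint_Bu\,\d\mm\Big|\,\d\mm\le\mm(B)\,\omega_u(x_0,\rho)\le9^N\cdot2\rho\,\Psi(2\rho)\le2\cdot9^N\rho\,M.
\]
We conclude by dividing by $\mm(B)\ge\lambda^{-N}\mm(B_{\lambda\rho}(x_0))$.
\end{proof}

\section{Contraction measures on tangent cones}\label{sec:tangent}

To use Theorem \ref{thm:criterion} we need a lower bound on the overlap. We derive it from an infinitesimal property of the metric space.

\begin{definition}
A point $z$ of a proper geodesic space is \emph{rigid} if, on every tangent cone at $z$, any two $N$-contraction measures are proportional.
\end{definition}

\subsection{Rigid points and the overlap}

\begin{proposition}\label{prop:overlap}
Let $(\Y,\sfd,\mm,y)$ be a pointed proper geodesic metric measure space. If the set of rigid points in $B_1(y)$ is not $\mm$-negligible, then $\Y$ is not $s$-split for any $s>0$.
\end{proposition}
\begin{proof}
Let $\mu,\nu$ be $N$-contraction measures with $\mm\le\mu+\nu$. By symmetry we may assume that the set of rigid points in $B_1(y)$ is not $\mu$-negligible. Put $f(z,r):=\nu(B_r(z))/\mu(B_r(z))$. We claim that at every rigid point $z$,
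\begin{equation}\label{eq:slow}
\lim_{r\to0}\frac{f(z,r/2)}{f(z,r)}=1.
\end{equation}
Let $r_j\to0$. Along a subsequence, $(\Y,\sfd/r_j,z)$ converges to a tangent cone with base point $o$. By Lemma \ref{lem:stability} we may also assume that $\mu/\mu(B_{r_j}(z))$ and $\nu/\nu(B_{r_j}(z))$ converge to $N$-contraction measures $\hat\mu$ and $\hat\nu$. These vanish on spheres, so the measures of balls converge. In particular $\hat\mu(B_1(o))=\hat\nu(B_1(o))=1$, and rigidity gives $\hat\mu=\hat\nu$. Along the subsequence, the quotient in \eqref{eq:slow} thus tends to $\hat\nu(B_{1/2}(o))/\hat\mu(B_{1/2}(o))=1$. This proves the claim.

By \eqref{eq:slow}, each rigid point of $B_1(y)$ belongs to one of the Borel sets
\[
A_n:=\{z\in B_1(y):\ f(z,2^{-k})\ge2^{-sk/2}\text{ for all }k\ge n\}.
\]
Fix $n$ with $\mu(A_n)>0$. For $k\ge n$ and $\delta=2^{-k}$, choose a maximal set $\{z_i\}\subseteq A_n$ with mutual distances larger than $2\delta$. The balls $B_{3\delta}(z_i)$ cover $A_n$, so by \eqref{eq:BG}
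\[
\cO_k(\mu,\nu)\ge2^{-sk/2}\sum_i\mu(B_\delta(z_i))\ge3^{-N}\mu(A_n)\,2^{-sk/2}.
\]
Hence $2^{sk}\cO_k(\mu,\nu)$ is unbounded.
\end{proof}

\subsection{Exposed directions}
A point $v$ of the closed unit ball of $(\R^n,\|\cdot\|)$ is \emph{exposed} if there is a linear functional $a$ with $a(v)=1$ and $a<1$ on the rest of the ball. By Straszewicz's theorem the exposed points span $\R^n$. Geodesics in these directions are straight for every norm, and they are the only ones we use.

\begin{lemma}\label{lem:Haar}
Let $\Z$ be a proper geodesic space and let $\varphi\colon\Z\to(\R^n,\|\cdot\|)$ be a metric submersion. Let $F\colon\Z\to G$ be a biLipschitz embedding in a Carnot group such that $\pr\circ F=D\circ\varphi$ for a linear map $D\colon\R^n\to V_1$. Then any two $N$-contraction measures on $\Z$ are proportional.
\end{lemma}
\begin{proof}
Let $\mu$ be an $N$-contraction measure on $\Z$. The map $F$ is proper, so $\mu':=F_\#\mu$ is a Radon measure on $G$.

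Let $v$ be exposed by $a$, and consider the $1$-Lipschitz function $h:=a\circ\varphi$. For $T\in\R$ put $S_T:=\{h\ge T\}$. Since $\varphi$ is a metric submersion, $\sfd(z,S_T)=T-h(z)$ whenever $h(z)<T$. Let $\eta$ be any unit speed geodesic of this length from $z$ to $S_T$. Almost everywhere we have $\|(\varphi\circ\eta)'\|\le1$ and $a((\varphi\circ\eta)')=1$, hence $(\varphi\circ\eta)'=v$. The projection of the Lipschitz curve $F\circ\eta$ then has constant velocity $Dv$, so
\[
F(\eta(\tau))=F(z)\exp(\tau Dv).
\]

Fix a compact set $A\subseteq\Z$ and $\tau>0$. For large $T$, apply Lemma \ref{lem:set} with $S=S_T$ and $t=1-\tau/T$. By the last formula it gives
\[
\mu'\Big(\Big\{F(z)\exp\Big(\tau\Big(1-\frac{h(z)}T\Big)Dv\Big):\ z\in A\Big\}\Big)\ge\Big(1-\frac\tau T\Big)^N\mu(A).
\]
Put $g:=\exp(\tau Dv)$. As $T\to\infty$, the sets on the left converge in the Hausdorff distance to the compact set $F(A)g$. Therefore $\mu'(F(A)g)\ge\mu(A)$. Taking $A=F^{-1}(Q)$, we get $\mu'(Qg)\ge\mu'(Q)$ for every compact $Q\subseteq G$. The same holds for $g^{-1}$, because $-v$ is exposed too. So $\mu'$ is invariant under right translation by $g$.

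The right translations preserving $\mu'$ form a closed subgroup of $G$. Its Lie algebra contains $Dv$ for every exposed $v$, hence it contains $W:=D(\R^n)$. Thus the subgroup contains $H_W$.

Finally, fix $z_0\in\Z$. Every point of $\Z$ is joined to $z_0$ by a geodesic $\eta$, and the projection of $F\circ\eta$ has velocity in $W$. Hence $F(\Z)\subseteq F(z_0)H_W$. So $\mu'$ is the left translate by $F(z_0)$ of a right Haar measure of $H_W$. This determines $\mu$ up to a constant factor.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $(\Y,\sfd,\mm)$ be an $\MCP(0,N)$ space. Let $P\subseteq\Y$ be a compact set with a biLipschitz embedding $F$ in a reflexive Banach space or in a Carnot group. Then $\mm$-a.e.\ point of $P$ is rigid.
\end{proposition}
\begin{proof}
If $\Y$ is a single point the claim is trivial. Otherwise Theorem \ref{thm:diff} applies. Let $f$ be a Lipschitz extension to $\Y$ of $F$ in the Banach case, and of $\pr\circ F$ in the Carnot case. Let $z$ be a density point of $P$ at which both conclusions of Theorem \ref{thm:diff} hold, with chart $\psi$ and differential $D$ of $f$. Almost every point of $P$ has these properties.

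Let $\Z$ be a tangent cone at $z$, obtained along $r_j\to0$. After passing to a subsequence, $(\psi-\psi(z))/r_j$ converges to a metric submersion $\varphi\colon\Z\to\R^n$. By differentiability, $(f-f(z))/r_j$ converges to $D\circ\varphi$. Since $z$ is a density point and $\mm$ is doubling, $\sfd(w,P)=o(\sfd(w,z))$ as $w\to z$. So every point of $\Z$ is a limit of points of the rescaled copies of $P$.

In the Banach case, the biLipschitz bounds for $f$ on $P$ pass to the limit. Thus $D\circ\varphi$ is a biLipschitz embedding of $\Z$ in the finite dimensional space $D(\R^n)$, which is an abelian Carnot group. Lemma \ref{lem:Haar} applies.

In the Carnot case, let $F_j(w)$ be the dilation of $F(z)^{-1}F(w)$ by the factor $1/r_j$. The maps $F_j$ are uniformly biLipschitz on $(P,\sfd/r_j)$. By the Arzel\`a--Ascoli theorem a subsequence converges to a biLipschitz embedding $\hat F\colon\Z\to G$. Since $\pr\circ F_j=(f-f(z))/r_j$ on $P$, we have $\pr\circ\hat F=D\circ\varphi$. Lemma \ref{lem:Haar} applies again.
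\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $N,\theta,L$ and $\G$. Let $\cF$ consist of all quadruples $(\X,\sfd,\mm,R)$ as in the statement, for all $K$. By Lemma \ref{lem:MCP} it is an $(N+1)$-family, and we use Sections \ref{sec:small} and \ref{sec:tangent} with $N+1$ in place of $N$.

Let $(\Y,\sfd,\mm,y)$ be a weak tangent of $\cF$, and let $(\X_j,\sfd_j,\mm_j,x_j)$ be the rescaled spaces converging to it. By Lemmas \ref{lem:stability} and \ref{lem:MCP}, $\Y$ is an $\MCP(0,N+1)$ space.

For large $j$, let $P_j$ be the closure of a big piece of $B_{1/2}(x_j)$. Then $\mm_j(P_j)\ge2^{-N-1}\theta$. Using the dilations and translations of $\G$, we find $L$-biLipschitz embeddings $F_j\colon(P_j,\sfd_j)\to\G$ whose images contain the origin. Along a subsequence, $P_j$ converges in the Hausdorff distance to a compact set $P\subseteq B_1(y)$, and
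\[
\mm(P)\ge\limsup_j\mm_j(P_j)>0.
\]
If $\G$ is a Carnot group, a subsequence of $F_j$ converges to an $L$-biLipschitz embedding of $P$ in $\G$. If $\G$ is a superreflexive Banach space, choose for each $z\in P$ points $z_j\in P_j$ converging to $z$. Sending $z$ to the class of $(F_j(z_j))_j$ defines an $L$-biLipschitz embedding of $P$ in an ultrapower of $\G$, which is reflexive.

By Proposition \ref{prop:rigid}, almost every point of $P$ is rigid. By Proposition \ref{prop:overlap}, $\Y$ is not $\frac12$-split. As $\Y$ was arbitrary, Theorem \ref{thm:criterion} gives constants $C,\lambda$ that work for the whole family $\cF$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normed}]
By John's theorem, $\X$ has a $\sqrt d$-biLipschitz embedding in the Euclidean space $\R^d$. Apply Theorem \ref{thm:main} with $\theta=1$ and $R=R_{K,N}$.
\end{proof}

We now state the conclusion in terms of separating sets. For $x\ne y$ and $\Lambda\ge1$, let $\mm^\Lambda_{x,y}$ be the restriction of $\mm$ to $B_{2\Lambda\sfd(x,y)}(x)\cup B_{2\Lambda\sfd(x,y)}(y)$, weighted by the Riesz potential
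\[
z\mapsto\frac{\sfd(x,z)}{\mm(B_{\sfd(x,z)}(x))}+\frac{\sfd(y,z)}{\mm(B_{\sfd(y,z)}(y))}.
\]

\begin{corollary}\label{cor:BMC}
In the setting of Theorem \ref{thm:main}, suppose that $K\ge0$ and $R=\infty$. There are $c>0$ and $\Lambda\ge1$ such that
\[
\liminf_{r\to0}\frac1r\,\mm^\Lambda_{x,y}(\{0<\sfd(\cdot,\Omega)\le r\})\ge c
\]
for every closed set $\Omega$, every interior point $x$ of $\Omega$ and every $y\notin\Omega$.
\end{corollary}
\begin{proof}
The space is doubling and satisfies a $1$-Poincar\'e inequality on all balls. The claim is then \cite[Theorem 1.2]{CC1}, see also \cite[Theorem 1.4]{CC2}.
\end{proof}

The embedding assumption can be replaced by a qualitative assumption on the weak tangents.

\begin{corollary}
Let $\X$ be an $\MCP(0,N)$ space. If each weak tangent of $\X$ has a unique tangent cone at almost every point, then $\X$ satisfies a $1$-Poincar\'e inequality with uniform constants on all balls.
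\end{corollary}
\begin{proof}
By Le Donne's theorem \cite{LD}, a doubling geodesic space with almost everywhere unique tangent cones has almost everywhere a Carnot group as its tangent cone, with some norm on the first layer. Lemma \ref{lem:Haar}, with $F={\rm id}$ and $\varphi=\pr$, shows that such points are rigid. Apply Proposition \ref{prop:overlap} and Theorem \ref{thm:criterion}.
\end{proof}

\section{Products and the proof of Theorem \ref{thm:dichotomy}}\label{sec:products}

The sum of two contraction measures is a contraction measure, while taking products speeds up the decay of the overlap. These two facts give a converse to Theorem \ref{thm:obstruction}.

\begin{proposition}\label{prop:products}
Let $\mu,\nu$ be $N$-contraction measures on $(\Y,\sfd,y)$ with $\sup_k2^{sk}\cO_k(\mu,\nu)<\infty$ for some $s>0$. Equip $\Y^n$ with the maximum distance, the base point $o=(y,\dots,y)$ and the measure $\mm:=\mu^{\otimes n}+\nu^{\otimes n}$. This is an $\MCP(0,nN)$ space. If $1\le p<ns/2$, then for all $C>0$ and $\lambda\ge1$ the inequality \eqref{eq:PI} fails on every ball $B_r(o)$ with $\lambda r\le1$.
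\end{proposition}
\begin{proof}
An $n$-tuple of geodesics of $\Y$ is a geodesic of $\Y^n$. So products of plans are plans with exponent $nN$. Adding the plans of $\mu^{\otimes n}$ and $\nu^{\otimes n}$ proves the first claim.

Below, implicit constants do not depend on $k$. Let $\delta=2^{-k}$ and let $\{z_i\}\subseteq B_1(y)$ be a maximal set with mutual distances larger than $2\delta$. Put $a_i:=\mu(B_\delta(z_i))$ and $b_i:=\nu(B_\delta(z_i))$. By the Cauchy--Schwarz inequality,
\[
\sum_i\sqrt{a_ib_i}\le\Big(\sum_i\min\{a_i,b_i\}\Big)^{1/2}\Big(\sum_i(a_i+b_i)\Big)^{1/2}\lesssim\delta^{s/2}.
\]
For a multi-index $I=(i_1,\dots,i_n)$ put $z_I:=(z_{i_1},\dots,z_{i_n})$, $a_I:=\prod_la_{i_l}$ and $b_I:=\prod_lb_{i_l}$. Then
\begin{equation}\label{eq:tensor}
\sum_I\min\{a_I,b_I\}\le\Big(\sum_i\sqrt{a_ib_i}\Big)^n\lesssim\delta^{ns/2}.
\end{equation}
The balls $B_{3\delta}(z_I)$ cover $B_1(o)$. Define
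\[
S:=\{z_I:a_I\ge b_I\},\qquad U:=\bigcup_{a_I\ge b_I}B_{7\delta}(z_I),\qquad U':=\bigcup_{a_I<b_I}B_{3\delta}(z_I).
\]
By \eqref{eq:BG} and \eqref{eq:tensor},
\[
\nu^{\otimes n}(U)+\mu^{\otimes n}(U')\lesssim\delta^{ns/2}.
\]

Let $u_k:=\min\{1,(\sfd(\cdot,S)/(3\delta)-1)_+\}$. A point of $B_1(o)\setminus U'$ has distance less than $3\delta$ from $S$, so $u_k=0$ near it. Likewise $u_k=1$ near every point outside $U$. Inside $B_1(o)$, the function $\lip u_k$ therefore vanishes off $U\cap U'$, and
\[
\int_{B_1(o)}(\lip u_k)^p\,\d\mm\le\delta^{-p}\,\mm(U\cap U')\lesssim\delta^{ns/2-p}\longrightarrow0.
\]
On the other hand, for $B=B_r(o)$ with $r\le1$ and for every $c\in\R$,
\begin{align*}
\int_B|u_k-c|\,\d\mm&\ge|c|\,\mu^{\otimes n}(B\setminus U')+|1-c|\,\nu^{\otimes n}(B\setminus U)\\
&\ge\min\{\mu^{\otimes n}(B),\nu^{\otimes n}(B)\}-O(\delta^{ns/2}).
\end{align*}
The minimum is positive, because both measures have full support. So \eqref{eq:PI} fails for $u_k$ when $k$ is large.
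\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By H\"older's inequality the two statements cannot both hold.

Suppose that (i) fails for some value of $N$. By Lemma \ref{lem:MCP} the spaces in question, each with $R=R_{K,N}$, form an $N_0$-family for some $N_0$. By Theorem \ref{thm:criterion} this family has a $\frac23$-split weak tangent. For every $n$, Proposition \ref{prop:products} then gives an $\MCP(0,nN_0)$ space that satisfies no local $p$-Poincar\'e inequality with $1\le p<n/3$.

Put $c:=1/(6N_0)$, and let $N$ and $p$ be arbitrary with $1\le p<cN$. The integer $n:=\lfloor N/N_0\rfloor$ satisfies $nN_0\le N$ and $n/3\ge cN>p$. The corresponding space is an $\MCP(0,N)$ space, and (ii) follows.
\end{proof}

\begin{remark}\label{rem:open}
By Theorem \ref{thm:criterion} and Proposition \ref{prop:products}, Rajala's conjecture is equivalent to the following statement: for every $N$, no two $N$-contraction measures on one space have overlap $O(2^{-sk})$ with $s>0$. By Proposition \ref{prop:overlap} it would suffice to know that almost every point of every $\MCP(0,N)$ space is rigid. We have not proved this. The unresolved case is that of tangent cones on which motion in exposed directions does not come from a group. Doubling and a Poincar\'e inequality alone do not determine the measure class, as Schioppa's examples show \cite{Sc}.
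\end{remark}

\end{document}
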